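\documentclass[a4paper,12pt]{amsart}
\usepackage[a4paper,lmargin=2cm,rmargin=2cm,tmargin=4cm,bmargin=4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Free}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\duality}[1]{\langle#1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

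\begin{document}
\title{Low distortion universality and the Schur property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We exhibit a countable metric space with the following property. A Banach space that contains it with distortion less than $2$ contains linearly the Lipschitz-free space over every snowflake of every separable metric space, as well as the $\ell_1$-sum of the spaces $\ell_\infty^n$. In the opposite direction, we construct a separable Banach space with the Schur property that contains every separable metric space with distortion $1+\eps$, for every $\eps>0$. This answers a problem of Proch\'azka and S\'anchez-Gonz\'alez in the negative.
\end{abstract}
\maketitle

\section{Introduction}
Call a Banach space \emph{$D$-universal} if it contains a bi-Lipschitz copy, of distortion at most $D$, of each separable metric space. Aharoni~\cite{Aharoni} proved that $c_0$ is $D$-universal for some $D$, and Kalton and Lancien~\cite{KL} reached the optimal value $D=2$. At the other end, a $1$-universal space contains every separable Banach space linearly, by a theorem of Godefroy and Kalton~\cite{GK}. For $D<2$, Proch\'azka and S\'anchez-Gonz\'alez~\cite{PS} showed that a $D$-universal space contains $\ell_1$, and hence is not Asplund; see \cite{Prochazka} for related results. They asked in \cite[Problem~1]{PS} whether it must contain all separable Banach spaces, or at least $c_0$.

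Our aim is to enlarge the conclusion of their theorem and to show where it has to stop. We prove that for $D<2$ a $D$-universal space contains the Lipschitz-free space $\Free(Q,\rho^\alpha)$ for every separable metric space $(Q,\rho)$ and every $\alpha\in(0,1)$ (Theorem~\ref{t:main}). The space $\ell_1$ is the case of a countably infinite equilateral $Q$, while for $Q=c_0$ one gets a linear subspace into which every separable metric space embeds uniformly and coarsely. In the Appendix we show that a $D$-universal space also contains $(\bigoplus_n\ell_\infty^n)_{\ell_1}$ (Theorem~\ref{t:cubes}). This is a separate fact, because the spaces $\Free(Q,\rho^\alpha)$ have finite cotype, as Cheng and Liu~\cite{CL} have just proved.

We then construct a separable space \emph{with the Schur property} that is $D$-universal for every $D>1$ (Theorem~\ref{t:schur}). Both questions of \cite{PS} therefore have a negative answer, and the range $\alpha<1$ above is exact. The closest earlier result that we know is OpenAI's recent bi-Lipschitz universal space that does not contain $c_0$ \cite[Theorem~1.1]{OAI2}. That theorem gives an onto bi-Lipschitz map $Z\oplus_\infty c_0\to Z$, which we do not, but it asserts neither a small distortion nor the Schur property. Before it, Kalton~\cite{Kalton} had embedded $c_0$ uniformly into a Schur space, and Sar\i~\cite{Sari} had embedded it coarse-Lipschitz into a separable dual. Nonisomorphic separable spaces at Lipschitz distance one were found by Tanaka~\cite{Tanaka}, building on \cite{OAI1}; both of his spaces contain $c_0$.

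The proof of Theorem~\ref{t:main} combines the separation argument of \cite{PS} with a Ramsey theorem of Gowers--Hales--Jewett type. The space of Theorem~\ref{t:schur} is a completion of the finitely supported measures under a norm given by selected Lipschitz functions. Norms of this kind are used in \cite{OAI2}, as are the operation of making a function constant on a small set and the alternative between separated and nested supports. Weighted sums of such norms and complete continuity appear in \cite{OAI1}, and our gliding hump arguments go back to \cite{Kalton,ANPP}. No result of these papers is needed in the proofs.

Let $\cC_D$ be the class of Banach spaces that embed isomorphically into every $D$-universal space. Corollary~\ref{c:classes} identifies $\cC_D$ for $D=1$ and for $D\ge2$. In between we obtain only the lower and upper bounds just described.

\begin{prob}
Describe $\cC_D$ exactly for $1<D<2$. Does it depend on $D$?
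\end{prob}

All Banach spaces are real. The distortion of an injective map $f$ is $\Lip(f)\Lip(f^{-1})$. A Banach space has the \emph{Schur property} if its weakly null sequences are norm null. We write $\supp\varphi=\{\varphi\ne0\}$ and $A^c=\N\setminus A$. For a metric space $(Q,\rho)$, let $V(Q)$ be the space of finitely supported real measures on $Q$ of total mass zero, and put $\duality{z,\varphi}=\sum_xz(x)\varphi(x)$. The space $\Free(Q,\rho)$ is the completion of $V(Q)$ under the norm $\sup\{\duality{z,\varphi}:\Lip(\varphi)\le1\}$. A linear map $T$ on $V(Q)$ has norm at most $C$ as soon as $\norm{T(\delta_x-\delta_y)}\le C\rho(x,y)$ for all $x,y$; see~\cite{GK}.

\section{Results}
Let $P$ be the set of finitely supported sequences $p\ge0$ with $\norm p_\infty=1$. For $A\subset\N$ put $P_A=\{p\in P:\supp p\subset A\}$. Let $M$ consist of $P$ and of all finite nonempty subsets of $\N$. For $p,q\in P$ and such sets $A\ne B$, put
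\[
d(p,q)=2\norm{p-q}_\infty,\qquad d(p,A)=1+\dist_d(p,P_A),\qquad d(A,B)=2+\dist_d(P_A,P_B).
\]
This is the shortest path metric obtained by joining $A$ to each point of $P_A$ by an edge of length $1$. In particular $d(A,B)=4$ when $A\cap B=\emptyset$. Keeping only the points of $P$ with rational entries gives a countable dense subset of $M$. It may replace $M$ in all that follows, since an embedding of it into a Banach space extends to $M$ with the same distortion.

Keeping only the unit vectors of $P$ gives the graph of \cite{PS} without its root. Some enlargement of that graph is necessary, since it embeds isometrically into a renorming of $\ell_1$ \cite{PS}.

\begin{thm}\label{t:main}
Suppose that $M$ embeds into a Banach space $X$ with distortion $D<2$. Then $X$ contains an isomorphic copy of $\Free(Q,\rho^\alpha)$ for every separable metric space $(Q,\rho)$ and every $\alpha\in(0,1)$.
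\end{thm}

We need three lemmas. In the first two, $X$ and $D$ are as in the theorem, $\gamma=4-2D$, and $P$ carries the metric of $\norm\cdot_\infty$. The first is the basic observation of \cite{PS}.

\begin{lem}\label{l:gap}
There is a $4$-Lipschitz map $f:P\to X$ such that for each $A\subset\N$ some $y_A^*\in B_{X^*}$ satisfies
\[
\duality{y_A^*,f(p)-f(q)}\ge\gamma\qquad(p\in P_A,\ q\in P_{A^c}).
\]
\end{lem}
\begin{proof}
Take $f:M\to X$ with $d(x,y)\le\norm{f(x)-f(y)}\le Dd(x,y)$. Let $A,B$ be finite, nonempty and disjoint, and let $y^*\in B_{X^*}$ norm $f(A)-f(B)$. For $p\in P_A$ and $q\in P_B$ we have $d(p,A)=d(q,B)=1$, so $\duality{y^*,f(p)-f(q)}\ge4-2D$. For an arbitrary $A$ with $A,A^c\neq\emptyset$, apply this to $A\cap[1,n]$ and $A^c\cap[1,n]$ and take a weak$^*$ cluster point. If $A$ or $A^c$ is empty there is nothing to prove.
\end{proof}

The second lemma makes these functionals almost constant on both sides of the gap. Its proof is in the Appendix. It is essential that $K$ does not depend on $\eps$.

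\begin{lem}\label{l:stable}
Let $K=8/\gamma$ and $0<\eps\le1/4$. There are a $K$-Lipschitz map $F:P\to X$, a number $b$, and functionals $x_A^*\in B_{X^*}$, $A\subset\N$, such that the functions $g_A=\duality{x_A^*,F(\cdot)}-b$ satisfy
\[
\abs{g_A-1}\le\eps\ \text{ on }P_A,\qquad\abs{g_A}\le\eps\ \text{ on }P_{A^c}.
\]
\end{lem}

The third is a form of the covering argument of~\cite{Aharoni}.

\begin{lem}\label{l:cover}
Let $(x_i)$ be dense in $(Q,\rho)$ and let $s>0$. There is a $(3/s)$-Lipschitz map $\pi:Q\to P$ such that $\pi(x)_i\ne0$ implies $\rho(x,x_i)<s$.
\end{lem}
\begin{proof}
With the convention $\min\emptyset=\infty$, put
\[
\pi(x)_i=\min\Bigl\{1,\ \bigl(3-\tfrac3s\rho(x,x_i)\bigr)^+,\ \bigl(\tfrac3s\min_{l<i}\rho(x,x_l)-1\bigr)^+\Bigr\}.
\]
This equals $1$ for the first $i$ with $\rho(x,x_i)\le2s/3$. It vanishes beyond the first $i$ with $\rho(x,x_i)\le s/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
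Note that $K\ge4$. Fix an integer $r$ with $r(1-\alpha)\ge2$, and then an integer $R\ge2$ such that
\begin{equation}\label{e:R}
19KR^{\alpha-1}+3KR^{-1}\le\tfrac12 .
\end{equation}
Apply Lemma~\ref{l:stable} with $\eps=R^{-r}$, and put $t_j=R^j$ for $j\in\Z$. Index the coordinates of $P$ by $\Z\times\N$. Let $\pi_j:Q\to P$ be the map of Lemma~\ref{l:cover} for $s=t_{j-1}$, placed on the coordinates $\{j\}\times\N$. For $z\in V(Q)$ define
\[
Tz=\sum_{j\in\Z}t_j^\alpha\sum_xz(x)F(\pi_j(x)).
\]
We have
\[
\sum_jt_j^\alpha\norm{F(\pi_j(x))-F(\pi_j(y))}\le K\sum_jt_j^\alpha\min\{1,3\rho(x,y)/t_{j-1}\}\le C\rho(x,y)^\alpha,
\]
with $C$ depending only on $K,R,\alpha$. So $T$ is well defined and bounded for the norm $\norm\cdot_\alpha$ of $\Free(Q,\rho^\alpha)$.

Fix $z\in V(Q)$. Lipschitz constants on $Q$ will refer to $\rho$. Let $k_j$ be the maximum of $\duality{z,\psi}$ over all $1$-Lipschitz $\psi:Q\to[0,t_j]$, and let $\psi_j$ attain it. Then, for any function $e$ and any $L\geq 0$,
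\begin{equation}\label{e:k}
\Lip(e)\le L\ \text{ and }\ \sup e-\inf e\le Lt_j\quad\Longrightarrow\quad\abs{\duality{z,e}}\le Lk_j .
\end{equation}
The sum $\Sigma=\sum_jt_j^{\alpha-1}k_j$ is finite, since $k_j=O(\min\{1,t_j\})$.

We first recall why $\norm z_\alpha\le2R\Sigma$; compare \cite[Lemma~2.2]{CL}. Let $\abs{\varphi(x)-\varphi(y)}\le\rho(x,y)^\alpha$ for all $x,y$, and put $\varphi_j(x)=\inf_y(\varphi(y)+t_j^{\alpha-1}\rho(x,y))$. Then $\Lip(\varphi_j)\le t_j^{\alpha-1}$ and $\varphi-t_j^\alpha\le\varphi_j\le\varphi_{j-1}\le\varphi$. Hence $\duality{z,\varphi}=\sum_j\duality{z,\varphi_{j-1}-\varphi_j}$, and \eqref{e:k} bounds the $j$th term by $2Rt_j^{\alpha-1}k_j$. It remains to prove that $\norm{Tz}\ge\Sigma/2$.

For $l=0,\dots,R-1$ put
\[
A_l=\{(j,i):\psi_j(x_i)>lt_{j-1}\},\qquad\text{and let}\qquad x^*=\frac1R\sum_lx^*_{A_l}\in B_{X^*}.
\]
Choose a $1$-Lipschitz $\eta:\R\to[-\eps,\eps]$ with $\eta(t)=t$ for $\abs t\le\eps$ and $\eta(t)=t-1$ for $\abs{t-1}\le\eps$. Write $g_{A_l}=g_l'+g_l''$, where $g_l''=\eta\circ g_{A_l}$. Then $g_l'$ is $2K$-Lipschitz, equals $1$ on $P_{A_l}$ and equals $0$ on $P_{A_l^c}$. As $P$ has diameter $1$, it follows that $\abs{g_l'}\le1+2K$. Put
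\[
e_j'=t_{j-1}\sum_lg_l'\circ\pi_j-\psi_j,\qquad e_j''=t_{j-1}\sum_lg_l''\circ\pi_j .
\]
Since $z$ has mass zero,
\begin{equation}\label{e:pair}
\duality{x^*,Tz}=\sum_jt_j^{\alpha-1}\bigl(k_j+\duality{z,e_j'}+\duality{z,e_j''}\bigr).
\end{equation}

Let $\lambda(x)=\psi_j(x)/t_{j-1}\in[0,R]$. By Lemma~\ref{l:cover}, $g_l'(\pi_j(x))$ equals $1$ if $l\le\lambda(x)-1$ and $0$ if $l\ge\lambda(x)+1$. At most two values of $l$ remain, so
\[
\abs{e_j'}\le\bigl(1+2(1+2K)\bigr)t_{j-1}\le5Kt_{j-1}.
\]
If $\rho(x,y)\le t_{j-1}$, then $g_l'(\pi_j(x))\ne g_l'(\pi_j(y))$ for at most three values of $l$, and therefore $\abs{e_j'(x)-e_j'(y)}\le(18K+1)\rho(x,y)$. For the other pairs we use the uniform bound. Thus $\Lip(e_j')\le19K$, and \eqref{e:k} gives $\abs{\duality{z,e_j'}}\le19Kk_{j-1}$.

Next, $\Lip(e_j'')\le3KR$ and $\abs{e_j''}\le\eps t_j=t_{j-r}$, so $\abs{\duality{z,e_j''}}\le3KRk_{j-r}$. We insert both estimates in \eqref{e:pair}, shift the summation index and use \eqref{e:R}:
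\[
\norm{Tz}\ge\bigl(1-19KR^{\alpha-1}-3KR^{1+r(\alpha-1)}\bigr)\Sigma\ge\Sigma/2 .\qedhere
\]
\end{proof}

We turn to the limits of such statements.

\begin{thm}\label{t:schur}
There is a separable Banach space with the Schur property that is $D$-universal for every $D>1$.
\end{thm}

The main work is to embed the closed ball $\Omega$ of radius $1/2$ in $C[0,1]$. It is complete, separable, convex and of diameter $1$. We denote its metric by $\rho$, its closed balls by $B(x,r)$, and the open $r$-neighbourhood of $S\subset\Omega$ by $[S]_r$. Fix a dense sequence $(x_i)$ in $\Omega$ and put
\[
r_j=2^{-j},\qquad U_m^j=[\{x_1,\dots,x_m\}]_{r_j},\qquad U_0^j=\emptyset,\qquad\norm\varphi_{BL}=\max\{\sup\abs\varphi,\Lip(\varphi)\}.
\]

\begin{defn}
A set $H$ of functions on $\Omega$ is \emph{elementary} if it is bounded for $\norm\cdot_{BL}$ and there is $j$ such that, for every $m$, the members of $H$ have only finitely many restrictions to $U_m^j$.
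\end{defn}

If $H$ and $H'$ are elementary, so are $H\cup H'$, $H+H'$ and $H\cdot H'$.

\begin{lem}\label{l:approx}
For each $j\ge1$ there is an elementary set $G_j$ of $1$-Lipschitz functions with the following property. For every $1$-Lipschitz $\psi:\Omega\to[0,2]$, some $g\in G_j$ satisfies $(\psi-r_j)^+\le g\le\psi$.
\end{lem}
\begin{proof}
Let $\delta=r_{j+2}$. For a sequence $a=(a_i)$ in $\delta\Z\cap[0,2]$ put
\[
g_{a,n}(x)=\min\Bigl\{a_n-\rho(x,x_n),\ \min_{i<n}\bigl(a_i+\rho(x,x_i)-2\delta\bigr)\Bigr\},\qquad g_a=\sup_ng_{a,n}^+,
\]
and let $G_j$ be the set of all $g_a$. If $\rho(x,x_m)<\delta$, then $a_m+\rho(x,x_m)-2\delta\le a_m-\rho(x,x_m)$, so $g_{a,n}(x)\le g_{a,m}(x)$ for all $n>m$. Hence the restriction of $g_a$ to $U_m^{j+2}$ depends only on $a_1,\dots,a_m$, and $G_j$ is elementary.

Given $\psi$, take $a_i=\delta\lfloor\psi(x_i)/\delta\rfloor$. Then $g_{a,n}\le\psi$ for every $n$, and $g_{a,m}(x)\ge\psi(x)-3\delta$ whenever $\rho(x,x_m)<\delta$.
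\end{proof}

Let $\Theta_j=\{\min(1,g/r_j):g\in G_j\}$, which is again elementary. Applying the lemma to $\psi=(3r_j-\dist(\cdot,S))^+$, we find for every nonempty $S\subset\Omega$ a function $\theta\in\Theta_j$ with
\[
0\le\theta\le1,\qquad\theta=1\text{ on }[S]_{r_j},\qquad\supp\theta\subset[S]_{3r_j},\qquad\Lip(\theta)\le1/r_j .
\]
We call it a \emph{$j$-cutoff of $S$}. Now choose recursively elementary sets $\{0\}=H_0\subset H_1\subset\cdots$ such that $H_j=-H_j$ and $H_j$ contains
\[
G_j,\qquad\Theta_j,\qquad\text{the constants in }r_j\Z\cap[-1,1],\qquad H_{j-1}+H_{j-1},\qquad H_{j-1}\cdot H_{j-1}.
\]

\begin{defn}
For $L\in\N$, let $\cT_L$ be the set of all $\varphi\in\bigcup_jH_j$ with $\norm\varphi_{BL}\le L$ that have, for every $j\ge0$, a \emph{$j$-approximant}. By this we mean a function $h\in H_j$ with $\norm h_{BL}\le L$ that agrees with $\varphi$ outside a union of $L$ balls of radius $Lr_j$.

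For $j\ge1$, let $\cT_{L,j}$ be the set of all finite sums $u_1+\dots+u_N$, $N\ge0$, where $u_k\in\cT_L$ and $\supp u_k\subset U^j_{m_k}\setminus U^j_{m_{k-1}}$ for some $0\le m_0<\dots<m_N$.
\end{defn}

Functions in $\cT_{L,j}$ are $2L$-Lipschitz, because the summands have disjoint supports. The sets $\cT_L$ increase with $L$ and have the following properties.
\begin{enumerate}
\item[(a)] Each $H_i$ is contained in some $\cT_L$. Indeed, for $L\ge2^i$ large, take $0$ as the $j$-approximant when $j<i$, and the function itself when $j\ge i$.
\item[(b)] Sums, differences and products of two members of $\cT_L$ belong to $\cT_{2L^2}$. A $j$-approximant, for $j\ge1$, is obtained by combining their $(j-1)$-approximants.
\item[(c)] If $h$ is an $i$-approximant of $\varphi\in\cT_L$, then $\varphi-h\in\cT_{2L}$. As a $j$-approximant take $0$ when $j\le i$, and $h'-h$ when $j>i$, where $h'$ is a $(j-1)$-approximant of $\varphi$.
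\end{enumerate}

Fix $0<\eps<1/4$ and an integer $L_0\ge2/\eps$. Let $\cA_0$ be the set of $1$-Lipschitz members of $\cT_{L_0}$, and let $\cA_1,\cA_2,\dots$ list all the sets $\cT_L$ and $\cT_{L,j}$. Put $w_0=1$ and choose $w_k>0$ with $\sum_{k\ge1}w_k\sup_{\varphi\in\cA_k}\Lip(\varphi)\le\eps$. Let $X_\eps$ be the completion of $V(\Omega)$ under
\[
\norm z=\sum_{k\ge0}w_k\sup_{\varphi\in\cA_k}\abs{\duality{z,\varphi}}.
\]
This is a norm, since a cutoff can isolate any point in the support of $z$.

\begin{lem}\label{l:embed}
For all $x,y\in\Omega$ we have $(1-\eps)\rho(x,y)\le\norm{\delta_x-\delta_y}\le(1+\eps)\rho(x,y)$. In particular $X_\eps$ is separable.
\end{lem}
\begin{proof}
The upper bound follows from the choice of the weights. Let $t=\rho(x,y)>0$ and take $j\ge1$ with $\eps t/2<r_j\le\eps t$. Let $g\in G_j$ be given by Lemma~\ref{l:approx} for $\psi=(t-\rho(\cdot,x))^+$. Then $g(x)-g(y)\ge(1-\eps)t$. Moreover $g$ vanishes outside $B(x,t)$ and $t\le L_0r_j$. So $0$ is an $i$-approximant of $g$ for $i<j$, while $g$ is one for $i\ge j$. Hence $g\in\cA_0$.
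\end{proof}

\begin{prop}\label{p:schur}
The space $X_\eps$ has the Schur property.
\end{prop}
\begin{proof}
It suffices to consider a weakly null sequence $(z_n)$ of nonzero elements of $V(\Omega)$. Call a set $\cA$ of functions \emph{negligible} if $\sup_{\varphi\in\cA}\abs{\duality{z_n,\varphi}}\to0$. Each $\cA_k$ is a bounded subset of $X_\eps^*$, so its finite subsets are negligible. We shall prove that every $\cA_k$ is negligible. The following principle, like each of the steps below, also applies to any subsequence of $(z_n)$.

\smallskip\noindent
$(*)$ \emph{Let $v_n\in\bigcup_k\cA_k$ tend to $0$ pointwise. Suppose that every subsequence of $(v_n)$ has a further subsequence whose partial sums all lie in a single $\cA_k$. Then $\duality{z_n,v_n}\to0$.}

\smallskip
Suppose not. Since $(z_n)$ is weakly null and each $z_n$ is finitely supported, we can pass to a subsequence for which, with some $\kappa>0$,
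\[
\abs{\duality{z_n,v_n}}\ge\kappa\quad\text{and}\quad\sum_{l\ne n}\abs{\duality{z_n,v_l}}\le\kappa/2\qquad\text{for all }n.
\]
These inequalities survive the passage to a further subsequence, so we may assume that the partial sums of $(v_n)$ are bounded in $X_\eps^*$. A weak$^*$ cluster point $x^*$ of these sums satisfies $\abs{\duality{x^*,z_n}}\ge\kappa/2$ for all $n$. This contradiction proves $(*)$.

\medskip\noindent
\emph{Step 1. If $v_n\in\cT_{L,j}$ vanishes on $U^j_{m(n)}$ and $m(n)\to\infty$, then $\duality{z_n,v_n}\to0$.}

The sequence $(v_n)$ tends to $0$ pointwise. Each summand of $v_n$ vanishes on $U^j_{m(n)}$, so after discarding zero summands we can represent $v_n$ with $m_0\ge m(n)$. Along any sufficiently sparse subsequence these representations can be concatenated. The partial sums then lie in $\cT_{L,j}$, and $(*)$ applies.

\medskip\noindent
\emph{Step 2. Each $H_i$ is negligible.}

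Let $h_n\in H_i$. Choose $j\ge3$ such that $H_i$ has finitely many restrictions to each $U^{j-2}_m$, and let $\theta_m$ be a $j$-cutoff of $\{x_1,\dots,x_m\}$. For each $m$ the set $\theta_mH_i$ is finite, hence negligible. So $\duality{z_n,\theta_{m(n)}h_n}\to0$ if $m(n)\to\infty$ slowly enough.

Let $\theta_n'$ be a $(j+2)$-cutoff of $\supp z_n$ and put $v_n=\theta_n'(1-\theta_{m(n)})h_n$. By (a) and (b), all $v_n$ lie in a single $\cT_L$. Each $v_n$ vanishes on $U^j_{m(n)}$, and its support lies in $[\supp z_n]_{3r_j/4}$, hence in some $U^j_m$. Thus $v_n\in\cT_{L,j}$, and Step~1 gives $\duality{z_n,(1-\theta_{m(n)})h_n}=\duality{z_n,v_n}\to0$.

\medskip\noindent
\emph{Step 3. If $u_n\in\cT_L$ vanishes outside $B(c,R_n)$, where $c\in\Omega$ and $0<R_n\to0$, then $\duality{z_n,u_n}\to0$.}

The functions $u_n$ tend to $0$ uniformly, so we may assume $\abs{u_n}\le1$. We make $u_n$ constant near $c$. For an integer $i=i_n$ to be chosen, let $\theta$ be an $i$-cutoff of $\{c\}$, take $a\in r_i\Z\cap[-1,1]$ with $\abs{a-u_n(c)}\le r_i$, and put
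\[
v_n=u_n+\theta\,(a-u_n).
\]
On $\supp\theta$ we have $\abs{a-u_n}\le4Lr_i$. It follows that $\abs{v_n-u_n}\le4Lr_i$ and $\Lip(v_n)\le5L$. Choose $i_n$ so large that $u_n\in H_{i_n}$, $3r_{i_n}\le R_n$ and $\abs{\duality{z_n,v_n-u_n}}\le1/n$. Then $v_n\in H_{i_n+3}$ and $v_n\to0$ uniformly. Also $v_n$ is locally constant outside the closed annulus $\{r_{i_n}\le\rho(\cdot,c)\le R_n\}$.

We check the hypothesis of $(*)$. Every subsequence has a further subsequence along which, after relabelling,
\[
R_{n+1}<r_{i_n},\qquad i_{n+1}\ge i_n+4,\qquad\sum_n\sup\abs{v_n}\le1 .
\]
Let $s_0=0$ and $s_n=v_1+\dots+v_n$. By induction, $s_n\in H_{i_n+4}$. The annuli are pairwise disjoint, so $s_n$ is locally $5L$-Lipschitz. As $\Omega$ is convex, $\norm{s_n}_{BL}\le5L$.

We claim that $s_n\in\cT_{48L}$. The function $0$ is a $0$-approximant. For $j\ge1$, let $k$ be the number of $l\le n$ with $i_l+5\le j$, so that $s_k\in H_{j-1}$. If $k=n$, then $s_n$ is its own $j$-approximant. Otherwise let $h'$ be a $(j-1)$-approximant of $u_{k+1}$, and put $h=s_k+h'$. Then $h\in H_j$, $\norm h_{BL}\le6L$, and
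\[
s_n-h=(u_{k+1}-h')+(v_{k+1}-u_{k+1})+\sum_{k+1<l\le n}v_l .
\]
The first term is supported in $L$ balls of radius $2Lr_j$. The others are supported in $B(c,3r_{i_{k+1}})$, whose radius is at most $48r_j$ because $i_{k+1}\ge j-4$. This proves the claim. By $(*)$ we get $\duality{z_n,v_n}\to0$, hence $\duality{z_n,u_n}\to0$.

\medskip\noindent
\emph{Step 4. Each $\cT_L$ is negligible.}

Let $\varphi_n\in\cT_L$. It is enough to show that $\duality{z_n,\varphi_n}\to0$ along a subsequence. Let $h_n$ be a $j_n$-approximant of $\varphi_n$. By Step~2, $\duality{z_n,h_n}\to0$ if $j_n\to\infty$ slowly enough. By (c), $u_n=\varphi_n-h_n$ belongs to $\cT_{2L}$. It is supported in $L$ balls, with centres $c_{n,1},\dots,c_{n,L}$ and radius tending to $0$.

Pass to a subsequence along which each $(c_{n,l})_n$ is either convergent or uniformly separated, and let $C$ be the finite set of limits. Choose $j\geq1$ such that $C$ and each of the separated sequences are $8r_j$-separated. Let $\theta_c$ be a $j$-cutoff of $\{c\}$ for $c\in C$, and write
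\[
u_n=\sum_{c\in C}\theta_cu_n+v_n .
\]
By (a) and (b), all these terms lie in a single $\cT_{L'}$. For any fixed $x\in\Omega$, the balls centred on a separated sequence eventually miss $[\{x\}]_{3r_j}$. Hence $\theta_cu_n$ is supported in balls around $c$ with radii tending to $0$, and $\duality{z_n,\theta_cu_n}\to0$ by Step~3.

For large $n$, the remainder $v_n$ is supported in the balls centred on the separated sequences. These balls lie in some $U^j_m$, and they miss $U^j_{m(n)}$ for some $m(n)\to\infty$. So $v_n\in\cT_{L',j}$, and $\duality{z_n,v_n}\to0$ by Step~1.

\medskip\noindent
\emph{Step 5. Each $\cT_{L,j}$ is negligible.}

Let $\varphi_n\in\cT_{L,j}$. For fixed $N$, sums of at most $N$ members of $\cT_L$ form a negligible set, by Step~4. So if $N(n)\to\infty$ slowly enough, the first $N(n)$ summands of $\varphi_n$ contribute $o(1)$ to $\duality{z_n,\varphi_n}$. The sum of the remaining ones lies in $\cT_{L,j}$ and vanishes on $U^j_{N(n)}$, and Step~1 applies to it.

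\medskip
Thus every $\cA_k$ is negligible. By its definition, $X_\eps$ is isometric to a subspace of the $\ell_1$-sum of the Banach spaces associated with the seminorms $w_k\sup_{\varphi\in\cA_k}\abs{\duality{\cdot,\varphi}}$. In an $\ell_1$-sum, a weakly null sequence all of whose coordinates are norm null is itself norm null, by the usual gliding hump proof of Schur's theorem. Hence $\norm{z_n}\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:schur}]
Every separable metric space is isometric to a subset of $C[0,1]$. We pass from $\Omega$ to $C[0,1]$ with a standard logarithmic partition of unity. For $k\in\Z$ and $t>0$ put
\[
\lambda_k(t)=(1-\abs{\eps\log t-k})^+,\qquad R_k=e^{(k+1)/\eps}.
\]
Then $\sum_k\lambda_k=1$, the function $\lambda_k$ vanishes on $[R_k,\infty)$, and $\sum_k\abs{\lambda_k(t)-\lambda_k(s)}\le2\eps(t-s)/s$ for $0<s\le t$. For $x\in C[0,1]$ with $\norm x\le R_k$, put $f_k(x)=2R_k(\delta_{x/(2R_k)}-\delta_0)\in X_\eps$, and let $f_k(x)=0$ for the other $x$. Define $\Phi:C[0,1]\to\ell_1(\Z;X_\eps)$ by $\Phi(0)=0$ and $\Phi(x)=(\lambda_k(\norm x)f_k(x))_k$.

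If $0<\norm y\le\norm x$, then
\[
\Phi(x)-\Phi(y)=\bigl(\lambda_k(\norm x)(f_k(x)-f_k(y))\bigr)_k+\bigl((\lambda_k(\norm x)-\lambda_k(\norm y))f_k(y)\bigr)_k .
\]
By Lemma~\ref{l:embed}, the first term has norm between $(1-\eps)\norm{x-y}$ and $(1+\eps)\norm{x-y}$. The second has norm at most $2\eps(1+\eps)(\norm x-\norm y)\le3\eps\norm{x-y}$. If $y=0$, only the first term is present. So $\Phi$ has distortion at most $(1+4\eps)/(1-4\eps)$.

The Schur property passes to $\ell_1$-sums. By Proposition~\ref{p:schur}, the $\ell_1$-sum of the spaces $\ell_1(\Z;X_{1/n})$, $n\ge5$, has the required properties.
\end{proof}

\begin{cor}\label{c:classes}
The classes $\cC_D$ satisfy the following.
\begin{enumerate}
\item[(i)] $\cC_1$ consists of all separable Banach spaces.
\item[(ii)] For $1<D<2$, the class $\cC_D$ contains $(\bigoplus_n\ell_\infty^n)_{\ell_1}$ and all the spaces $\Free(Q,\rho^\alpha)$ with $Q$ separable and $0<\alpha<1$. Each of its members has the Schur property. In particular, for $0<\alpha\le1$, the space $\Free(c_0,\norm\cdot^\alpha)$ belongs to $\cC_D$ if and only if $\alpha<1$.
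\item[(iii)] For $D\ge2$, the class $\cC_D$ consists of the finite-dimensional spaces.
\end{enumerate}
\end{cor}
\begin{proof}
Part (i) is the result of \cite{GK} recalled in the Introduction, together with the $1$-universality of $C[0,1]$. Part (ii) follows from Theorems~\ref{t:main}, \ref{t:schur} and~\ref{t:cubes}, since $\Free(c_0)$ contains $\Free(\R)=L_1$, which fails the Schur property. For (iii), a member of $\cC_D$ has the Schur property and embeds into $c_0$, which is $2$-universal~\cite{KL}. Every infinite-dimensional closed subspace of $c_0$ contains $c_0$, so that member is finite-dimensional.
\end{proof}

\section{Appendix}
We first prove Lemma~\ref{l:stable}. Fix $k\ge1$. A \emph{variable word} is a word over the alphabet $\{+,-,0,1,\dots,k\}$ in which the letter $k$ occurs. For $s\in\{+,-\}$ and $0\le j\le k$, let $w[s,j]$ be the word over $\Lambda=\{+,-\}\times\{0,\dots,k\}$ obtained from $w$ by the substitutions
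\[
+\mapsto(+,0),\qquad-\mapsto(-,0),\qquad h\mapsto\bigl(s,(h+j-k)^+\bigr)\quad(0\le h\le k).
\]
The next statement combines the theorems of Gowers~\cite{Gowers} and of Bergelson, Blass and Hindman~\cite{BBH}. General results of this kind are in \cite{FHM,Lupini}. We claim no novelty for it, and include the usual ultrafilter argument so as to have exactly the form we need.

\begin{prop}\label{p:ramsey}
Let $\chi$ be a bounded real function on the words over $\Lambda$, and let $\delta>0$. There are variable words $w_1,w_2,\dots$ and numbers $a_+,a_-$ such that, for both signs $s$ and every $m$,
\[
\bigl|\chi\bigl(w_1[s_1,j_1]\cdots w_m[s_m,j_m]\bigr)-a_s\bigr|<\delta
\]
whenever $\max_nj_n=k$ and $s_n=s$ for all $n$ with $j_n>0$.
\end{prop}
\begin{proof}
We use the following facts from \cite[Chapters~1, 2 and~4]{HS}. For a semigroup $S$, the ultrafilters on $S$ form a compact semigroup $\beta S$, in which $E\in uv$ if and only if $\{w:w^{-1}E\in v\}\in u$; here $w^{-1}E=\{w':ww'\in E\}$. The map $u\mapsto uv$ is continuous, and homomorphisms extend to continuous homomorphisms. Every nonempty closed subsemigroup of $\beta S$ contains an idempotent, and even a minimal one for the order in which $u\le v$ means $uv=vu=u$.

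Let $S_{-1}$ consist of the nonempty words over $\{+,-\}$. For $0\le j\le k$, let $S_j$ consist of the words whose largest numerical letter is $j$. Let $\tau$ be the homomorphism that fixes the signs and sends $h$ to $(h-1)^+$. It maps $S_j$ onto $S_{j-1}$ for $j\ge1$, and is the identity on $S_0$.

Starting from a minimal idempotent $u_{-1}\in\beta S_{-1}$, we construct idempotents $u_j\in\beta S_j$ with $u_j\le u_{j-1}$, and with $\tau u_j=u_{j-1}$ for $j\ge1$. Let $C_0=\beta S_0$, and $C_j=\{v\in\beta S_j:\tau v=u_{j-1}\}$ for $j\ge1$. This is a nonempty closed subsemigroup. It is stable under multiplication by $u_{j-1}$ on either side, because $u_{j-1}\le\tau u_{j-1}$. So $C_ju_{j-1}$ is a closed subsemigroup of $C_j$. If $v$ is an idempotent in it, then $vu_{j-1}=v$, and $u_j=u_{j-1}v$ is as required.

Let $U_{s,j}$ be the image of $u_k$ under $w\mapsto w[s,j]$. It is also the image of $u_j$ under the homomorphism $w\mapsto w[s,k]$, so
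\[
U_{s,i}U_{s,j}=U_{s,\max(i,j)} .
\]
Replacing the letter $0$ by the sign $s$ sends $u_0$ to an idempotent of $\beta S_{-1}$ below $u_{-1}$, hence to $u_{-1}$. Therefore $U_{+,0}=U_{-,0}$. Let $a_s$ be the limit of $\chi$ along $U_{s,k}$, and let $E_s=\{\abs{\chi-a_s}<\delta\}\in U_{s,k}$.

Say that $\omega=w_1[s_1,j_1]\cdots w_m[s_m,j_m]$ has \emph{type} $(s,j)$ if $j=\max_nj_n$ and $s_n=s$ whenever $j_n>0$. The empty word has both types $(\pm,0)$. We choose the $w_n$ recursively so that every such $\omega$ of type $(s,j)$ satisfies
\begin{equation}\label{e:inv}
\omega^{-1}E_s\in U_{s,i}\ \text{ whenever }\max(i,j)=k,\qquad\text{and}\qquad\omega\in E_s\ \text{ if }j=k.
\end{equation}
This holds for $m=0$. Suppose it holds for $m$, let $\omega$ have type $(s,j)$, and let $s'=s$ or $j'=0$. The map $w\mapsto w[s',j']$ sends $u_k$ to $U_{s,j'}$. If $\max(i,j,j')=k$, then $\omega^{-1}E_s\in U_{s,j'}U_{s,i}$, so $(\omega\,w[s',j'])^{-1}E_s\in U_{s,i}$ for $u_k$-almost all $w$. If $\max(j,j')=k$, then $\omega^{-1}E_s\in U_{s,j'}$, so $\omega\,w[s',j']\in E_s$ for $u_k$-almost all $w$. These are finitely many conditions on $w$, and any $w_{m+1}\in S_k$ that satisfies them preserves~\eqref{e:inv}.
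\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:stable}]
Take $f$ and $y_A^*$ from Lemma~\ref{l:gap}. Let $\delta=\eps\gamma/4$ and $k\ge4/\delta$. To a word $\omega=((s_i,h_i))_{i\le n}$ over $\Lambda$ associate the set $A(\omega)=\{i:s_i=+\}$ and the vector $p(\omega)=(h_1/k,\dots,h_n/k,0,\dots)$. Put
\[
\chi(\omega)=\duality{y^*_{A(\omega)},f(p(\omega))}
\]
if $p(\omega)\in P$, and $\chi(\omega)=0$ otherwise. Apply Proposition~\ref{p:ramsey}.

Write the words $w_1,w_2,\dots$ one after another along $\N$. Let $y_n\in P$ have the entry $h/k$ at each place where $w_n$ has a numerical letter $h$, and $0$ elsewhere. The formula
\[
J(p)=\sum_n\bigl(y_n-(1-p_n)\bigr)^+,
\]
read coordinatewise, defines a $1$-Lipschitz map $J:P\to P$.

Given $A\subset\N$, put $s_n=+$ for $n\in A$ and $s_n=-$ otherwise. For $\omega=w_1[s_1,j_1]\cdots w_m[s_m,j_m]$, the set $A(\omega)$ does not depend on $j_1,\dots,j_m$; call it $A_m$. If $p\in P$ is supported in $[1,m]$ and has entries $p_n=j_n/k$, then $p(\omega)=J(p)$. For such $p$, the number $\duality{y^*_{A_m},f(J(p))}$ is therefore within $\delta$ of $a_+$ when $p\in P_A$, and within $\delta$ of $a_-$ when $p\in P_{A^c}$.

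In particular take $A=\{1\}$, $m=2$ and the first two unit vectors. Their images under $J$ lie in $P_{A_2}$ and $P_{A_2^c}$ respectively, so Lemma~\ref{l:gap} gives $a_+-a_-\ge\gamma-2\delta\ge\gamma/2$.

For general $A$, let $x_A^*$ be a weak$^*$ cluster point of $(y^*_{A_m})_m$. Rounding the entries of $p\in P$ down to multiples of $1/k$ keeps $p$ in $P$, does not enlarge its support, and moves $f(J(p))$ by at most $\delta$. Hence $\duality{x_A^*,f\circ J}$ is within $2\delta$ of $a_+$ on $P_A$ and within $2\delta$ of $a_-$ on $P_{A^c}$. We take $F=(f\circ J)/(a_+-a_-)$ and $b=a_-/(a_+-a_-)$.
\end{proof}

Our last result needs no Ramsey theory. It averages derivatives over cubes, in the spirit of~\cite{GK}.

\begin{thm}\label{t:cubes}
If $M$ embeds into a Banach space $X$ with distortion $D<2$, then $X$ contains an isomorphic copy of $(\bigoplus_n\ell_\infty^n)_{\ell_1}$.
\end{thm}
\begin{proof}
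Let $Q$ be the disjoint union of the cubes $[0,1]^m$, $m\ge1$, each with the supremum metric, and with distance $1$ between points of different cubes. Take $f$ and $\gamma$ from Lemma~\ref{l:gap}, and $\pi$ from Lemma~\ref{l:cover} with $s=1/2$. The map $h=f\circ\pi$ is $24$-Lipschitz. For $i\le m$ put
\[
v_{m,i}=\int_{[0,1]^m}\bigl(h(t|_{t_i=1})-h(t|_{t_i=0})\bigr)\,dt\in X .
\]
Then $\duality{x^*,v_{m,i}}$ is the mean of $\partial_i(x^*\circ h)$ over the cube. By Rademacher's theorem,
\begin{equation}\label{e:upper}
\sum_{i\le m}\abs{\duality{x^*,v_{m,i}}}\le24\qquad(x^*\in B_{X^*}).
\end{equation}

A \emph{pattern} is a choice of $i_m\le m$ and $\sigma_m=\pm1$ for each $m$ in some set of integers. A functional $x^*$ \emph{realizes} it if $\sigma_m\duality{x^*,v_{m,i_m}}\ge\gamma$ for all these $m$. Every pattern is realized in $B_{X^*}$. Indeed, let $S$ be the union of the faces $\{t\in[0,1]^m:t_{i_m}=(1+\sigma_m)/2\}$, and $S'$ the union of the opposite faces. Then $\dist(S,S')=1$. So for $A=\{i:\dist(x_i,S)<1/2\}$ we have $\pi(S)\subset P_A$ and $\pi(S')\subset P_{A^c}$, and $y_A^*$ realizes the pattern.

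Call a weak$^*$ closed set $H\subset B_{X^*}$ \emph{rich} if, for some $m_0$, every pattern on $[m_0,\infty)$ is realized in $H$. If a finite union of weak$^*$ closed sets is rich, then one of them is rich. Otherwise, by compactness, we could find patterns on consecutive finite intervals $[m_0,m_1),[m_1,m_2),\dots$, the $l$th of which is not realized in the $l$th set. Their concatenation would not be realized in the union.

Starting from $\cH_0=\{B_{X^*}\}$, we construct finite families $\cH_n$ of rich sets, integers $m(n)$ and $n$-element sets $I_n\subset[1,m(n)]$ with the following property.

\smallskip\noindent
$(**)$ \emph{For every $H\in\cH_{n-1}$ and every $y=\sum_{l\in I_n}b_lv_{m(n),l}$, there is $H'\in\cH_n$ with $H'\subset H$ such that $\duality{x^*,y}\ge\frac\gamma2\max_l\abs{b_l}$ for all $x^*\in H'$.}

\smallskip
Take $m=m(n)>n$ larger than the numbers $m_0$ of all members of $\cH_{n-1}$, and so large that $48\abs{\cH_{n-1}}n^2/(m-1)\le\gamma/4$. For $H\in\cH_{n-1}$, $i\le m$ and $\sigma=\pm1$, the set $\{x^*\in H:\sigma\duality{x^*,v_{m,i}}\ge\gamma\}$ is rich. By subdividing it we find a rich subset $H_{i,\sigma}$ on which each function $\duality{\cdot,v_{m,l}}$, $l\le m$, oscillates by at most $\gamma/(4n)$. Let $\cH_n$ consist of these sets. Pick $x^*_{H,i,\sigma}\in H_{i,\sigma}$ and put
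\[
a_{il}=\sum_{H,\sigma}\abs{\duality{x^*_{H,i,\sigma},v_{m,l}}}.
\]
By \eqref{e:upper}, $\sum_la_{il}\le48\abs{\cH_{n-1}}$ for each $i$. Averaging over all $n$-element subsets of $[1,m]$, we find one, $I_n$, with $\sum_{i,l\in I_n,\,i\ne l}a_{il}\le\gamma/4$. Consequently
\[
\sum_{l\in I_n\setminus\{i\}}\abs{\duality{x^*,v_{m,l}}}\le\gamma/2\qquad(i\in I_n,\ x^*\in H_{i,\sigma}).
\]
Now $(**)$ holds with $H'=H_{i,\sigma}$, where $i$ and $\sigma$ are chosen so that $\sigma b_i=\max_l\abs{b_l}$.

Finally, let $y_n=\sum_{l\in I_n}b_{n,l}v_{m(n),l}$ for $n\le N$. Applying $(**)$ successively yields a single $x^*\in B_{X^*}$ that works for all $y_n$, because rich sets are nonempty. Together with \eqref{e:upper} this gives
\[
\frac\gamma2\sum_n\max_l\abs{b_{n,l}}\le\Bigl\lVert\sum_ny_n\Bigr\rVert\le24\sum_n\max_l\abs{b_{n,l}} .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{Aharoni} I.~Aharoni, \emph{Every separable metric space is Lipschitz equivalent to a subset of $c_0^+$}, Israel J. Math. 19 (1974), 284--291.
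\bibitem{ANPP} R.~J. Aliaga, C.~No\^us, C.~Petitjean and A.~Proch\'azka, \emph{Compact reduction in Lipschitz-free spaces}, Studia Math. 260 (2021), 341--359.
\bibitem{BBH} V.~Bergelson, A.~Blass and N.~Hindman, \emph{Partition theorems for spaces of variable words}, Proc. London Math. Soc. 68 (1994), 449--476.
\bibitem{CL} L.~Cheng and C.~Liu, \emph{A coarsely and uniformly universal Banach space with finite cotype}, arXiv:2612.09743.
\bibitem{FHM} I.~Farah, N.~Hindman and J.~McLeod, \emph{Partition theorems for layered partial semigroups}, J. Combin. Theory Ser. A 98 (2002), 268--311.
\bibitem{GK} G.~Godefroy and N.~J. Kalton, \emph{Lipschitz-free Banach spaces}, Studia Math. 159 (2003), 121--141.
\bibitem{Gowers} W.~T. Gowers, \emph{Lipschitz functions on classical spaces}, European J. Combin. 13 (1992), 141--151.
\bibitem{HS} N.~Hindman and D.~Strauss, \emph{Algebra in the Stone--\v Cech compactification}, 2nd ed., de Gruyter, Berlin, 2012.
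\bibitem{Kalton} N.~J. Kalton, \emph{Spaces of Lipschitz and H\"older functions and their applications}, Collect. Math. 55 (2004), 171--217.
\bibitem{KL} N.~J. Kalton and G.~Lancien, \emph{Best constants for Lipschitz embeddings of metric spaces into $c_0$}, Fund. Math. 199 (2008), 249--272.
\bibitem{Lupini} M.~Lupini, \emph{Actions of trees on semigroups, and an infinitary Gowers--Hales--Jewett Ramsey theorem}, arXiv:1611.06312.
\bibitem{OAI1} OpenAI, \emph{Lipschitz equivalent separable Banach spaces need not be linearly isomorphic}, preprint, September 2026, \texttt{github.com/openai/math}.
\bibitem{OAI2} OpenAI, \emph{Bi-Lipschitz absorption of $c_0$ without a linear copy of $c_0$}, preprint, September 2026, \texttt{github.com/openai/math}.
\bibitem{Prochazka} A.~Proch\'azka, \emph{Linear properties of Banach spaces and low distortion embeddings of metric graphs}, arXiv:1603.00741.
\bibitem{PS} A.~Proch\'azka and L.~S\'anchez-Gonz\'alez, \emph{Low distortion embeddings into Asplund Banach spaces}, arXiv:1311.4584.
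\bibitem{Sari} B.~Sar\i, \emph{A coarse-Lipschitz embedding of $c_0$ into a separable dual Banach space}, arXiv:2608.04117.
\bibitem{Tanaka} R.~Tanaka, \emph{Nonisomorphic separable Banach spaces at Lipschitz distance one}, arXiv:2611.06493.
\end{thebibliography}
\end{document}
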